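\documentclass{amsart}

\usepackage{enumerate, amsmath, amssymb, amsthm, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fS}{\mathfrak{S}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\dotprod}[2]{\langle #1 \,|\, #2 \rangle}
\newcommand{\wo}[1]{w_{\circ,#1}}
\newcommand{\woo}{w_\circ}
\newcommand{\quot}[1]{{}^{#1}W}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}
\DeclareMathOperator{\inv}{\mathbf{N}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\early}{early}
\DeclareMathOperator{\late}{late}

\title{Diameters of commutation graphs and straight reduced words}
\author{Claude}
\date{Autonomous unpublished manuscript}

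\begin{document}

\begin{abstract}
We study the number of braid moves needed to connect two reduced words in a finite Coxeter group. We first treat commutations as free. We show that the commutation graph of the longest element has diameter equal to the number of irreducible root subsystems of rank two, for every finite Coxeter group with no factor of type $F_4$, $E_8$ or $H_4$. This gives $4\binom{n}{3}$ in type~$D_n$, the last infinite family, $120$ in type~$E_6$ and $336$ in type~$E_7$. We then count all moves, and prove the upper bounds conjectured by V.~Reiner and Y.~Roichman and by C.~Gaetz and Y.~Gao for pairs of \emph{straight} words, that is, words realized by line segments. For arbitrary words, these conjectures are not settled here.

\medskip
\noindent
\textsc{keywords.} Reduced words $\cdot$ commutation classes $\cdot$ weak order $\cdot$ parabolic cosets $\cdot$ diameter.
\end{abstract}

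\maketitle

\tableofcontents

\section{Introduction}

The reduced words of an element~$w$ of a finite Coxeter group~$W$ are the saturated chains from~$e$ to~$w$ in the weak order. Geometrically, they are monotone paths on the $W$-permutahedron, and a braid move pushes such a path across a $2$-dimensional face. By a classical theorem of J.~Tits~\cite[Theorem~3.3.1]{BB}, the resulting graph~$G(w)$ on the reduced words of~$w$ is connected. Contracting the edges given by commutations yields the \emph{commutation graph}~$C(w)$. For the longest element~$\woo$ of the symmetric group, this is the graph of the higher Bruhat order~$B(n,2)$ of Yu.~Manin and V.~Schechtman, see~\cite{Ziegler}.

V.~Reiner and Y.~Roichman~\cite{RR} asked whether the diameter of~$G(\woo)$ is the number of rank two root subsystems, and proved that it is in types~$A$ and~$B$. Their method relies on a word from which all other words can be reached without reversing any subsystem twice. C.~Gaetz and Y.~Gao~\cite{GG} found that no such word exists in type~$D_5$, and obtained the diameter in type~$D_n$ up to lower order terms. For the commutation graph, the corresponding question is whether the diameter is the number of \emph{irreducible} rank two subsystems. The diameter of~$C(w)$ was computed for all permutations by G.~Gutierres, R.~Mamede and J.~L.~Santos~\cite{GMS}, and for the longest signed permutation by R.~Mamede, J.~L.~Santos and D.~Soares~\cite{MSS}. To our knowledge, it had not been determined in types~$D$ and~$E$.

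This article has three goals:
\begin{enumerate}
\item To give an exact recursion for the diameter of~$C(w)$ when~$w$ lies in the top coset of a standard parabolic subgroup with a fully commutative quotient (see Theorem~\ref{thm:recursion}).
\item To deduce that the question has a positive answer for commutation graphs in all infinite families and in types~$E_6$, $E_7$ and~$H_3$ (see Theorem~\ref{thm:longest}).
\item To show that any two straight words, in any finite type and for any~$w$, are joined by two paths which together use each rank two subsystem at most twice (see Theorem~\ref{thm:straight}). This proves for straight words the upper bounds conjectured in~\cite[Conjecture~5.9]{RR} and~\cite[Section~3.3]{GG} (see Corollary~\ref{coro:conjectures}).
\end{enumerate}
The third result is only a partial answer to these conjectures, since not all words are straight. We also leave undetermined the diameter of~$C(\woo)$ in types~$F_4$, $E_8$ and~$H_4$.

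Both proofs compare two routes between the given words and keep the shorter one, an idea due to V.~Reiner and Y.~Roichman~\cite[Proposition~3.12]{RR}. In Section~\ref{sec:commutation}, the routes pass through two opposite faces of the permutahedron. In Section~\ref{sec:straight}, they sweep the two halves of the boundary of a tetrahedron.

\section{Preliminaries}

We collect here standard facts on finite Coxeter groups, for which we refer to the books~\cite{BB, GP, Humphreys}. Readers who know root orders and parabolic factorizations will only need the vocabulary of Section~\ref{subsec:planes}.

\subsection{Inversion sets and root orders}

Let~$(W,S)$ be a finite Coxeter system acting on a Euclidean space, with root system~$\Phi = \Phi^+ \sqcup \Phi^-$, simple roots~$\alpha_s$ for~$s \in S$, and length function~$\ell$. The \emph{inversion set} of~$w \in W$ is~$\inv(w) = \Phi^+ \cap w(\Phi^-)$. A reduced word~$r = s_1 \cdots s_k$ of~$w$ lists it in the \emph{root order}
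\[
\beta_1, \dots, \beta_k \qquad\text{where}\qquad \beta_i = s_1 \cdots s_{i-1}(\alpha_{s_i}).
\]
The reversed word~$s_k \cdots s_1$ of~$w^{-1}$ has root order~$-w^{-1}(\beta_k), \dots, -w^{-1}(\beta_1)$. When~$w = \woo$, the sequence~$\beta_k, \dots, \beta_1$ is also the root order of a reduced word of~$\woo$, which we denote by~$-r$.

\subsection{Planes and braid moves}
\label{subsec:planes}

We call \emph{plane} the set~$X$ of all roots in a $2$-dimensional subspace spanned by roots, and we write~$X^+ = X \cap \Phi^+$. The two extreme roots of~$X^+$ are the \emph{simple roots} of~$X$. The plane is \emph{irreducible} if~$|X^+| \ge 3$. Let~$L_2(w)$ be the set of planes with~$X^+ \subseteq \inv(w)$. Any reduced word of~$w$ lists the positive roots of a plane~$X \in L_2(w)$ in angular order, from one simple root to the other. It thus gives~$X$ one of two possible \emph{orientations}.

A \emph{braid move} replaces a factor~$sts\cdots$ by~$tst\cdots$, both having length the order~$m$ of~$st$. It is a \emph{commutation} if~$m = 2$, and it is \emph{long} otherwise. In the root order, it reverses a block of consecutive roots forming~$X^+$ for a plane~$X \in L_2(w)$ with~$|X^+| = m$, and changes nothing else. We say that the move is \emph{supported} by~$X$. It changes the orientation of~$X$ and of no other plane.

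The distance in~$C(w)$ between the classes of two words~$r$ and~$r'$ is the least number of long moves in a sequence of braid moves from~$r$ to~$r'$. It is therefore at least the number of irreducible planes oriented differently by~$r$ and~$r'$.

\subsection{Parabolic subgroups and factorizations}

For~$J \subseteq S$, let~$W_J$ be the subgroup generated by~$J$, with longest element~$\wo{J}$. Its root system~$\Phi_J$ consists of all roots in the span of~$\{\alpha_t \mid t \in J\}$. The minimal length representatives of the cosets~$W_J \backslash W$ form the set
\[
\quot{J} = \{v \in W \mid \inv(v) \cap \Phi_J = \varnothing\},
\]
which is closed under taking prefixes. Each~$w \in W$ factors uniquely as~$w = uv$ with~$u \in W_J$ and~$v \in \quot{J}$, and then~$\ell(w) = \ell(u) + \ell(v)$.

We use \emph{Deodhar's Lemma}~\cite[Lemma~2.1.2]{GP}: for~$v \in \quot{J}$ and~$s \in S$, either~$vs \in \quot{J}$, or~$vs = tv$ for some~$t \in J$. In the second case, $v(\alpha_s) = \alpha_t$.

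\section{Diameters of commutation graphs}
\label{sec:commutation}

In this section, we push reduced words onto a face of the permutahedron while keeping an exact count of the long moves. This is possible for a particular family of parabolic subgroups, which we describe first.

\subsection{Tame parabolic subgroups}

\begin{definition}
A subset~$J \subsetneq S$ is \emph{tame} if every irreducible plane meets~$\Phi_J$. An irreducible plane is then called \emph{transverse} if it is not contained in~$\Phi_J$.
\end{definition}

\begin{lemma}
\label{lem:tame}
Let~$J$ be tame.
\begin{enumerate}[(i)]
\item Any two reduced words of an element~$v \in \quot{J}$ are related by commutations.
\item A transverse plane~$X$ has exactly one positive root~$\delta_X$ in~$\Phi_J$, and~$\delta_X$ is a simple root of~$X$.
\end{enumerate}
\end{lemma}

\begin{proof}
As~$\inv(v)$ avoids~$\Phi_J$, the set~$L_2(v)$ contains no irreducible plane. No long move applies to a word of~$v$, and~(i) follows from the connectivity of~$G(v)$.

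For~(ii), two positive roots of~$X$ in~$\Phi_J$ would force~$X \subseteq \Phi_J$. Consider the linear form summing the coefficients on the simple roots~$\alpha_s$ for~$s \notin J$. It is nonnegative on~$X^+$ and vanishes there only at~$\delta_X$. Hence~$\delta_X$ is extreme in~$X^+$.
\end{proof}

Quotients satisfying Lemma~\ref{lem:tame}\,(i) were classified by J.~Stembridge~\cite{Stembridge}. We verify directly the cases that we need.

\begin{proposition}
\label{prop:existence}
A nontrivial finite Coxeter group with no factor of type~$F_4$, $E_8$ or~$H_4$ has a tame subset.
\end{proposition}

\begin{proof}
An irreducible plane lies in a single irreducible component of~$\Phi$. A tame subset of one factor, together with all generators of the other factors, is thus tame. We can therefore assume that~$W$ is irreducible.

In types~$A_n$, $D_n$, $E_6$ and~$E_7$, some simple root~$\alpha_s$ has coefficient~$1$ in the highest root, hence~$0$ or~$1$ in every positive root. An irreducible plane has positive roots~$\alpha, \alpha + \beta, \beta$, so one of~$\alpha, \beta$ has coefficient~$0$ on~$\alpha_s$. Thus~$S \ssm \{s\}$ is tame.

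In type~$B_n$, take~$J$ of type~$A_{n-1}$, whose roots are the~$e_i - e_j$. A plane of type~$B_2$ contains such a root. A plane of type~$A_2$ consists of the differences of three vectors~$\pm e_i, \pm e_j, \pm e_k$. Two of the three signs agree, so it contains such a root too.

In type~$I_2(m)$, the only plane is~$\Phi$ and any singleton is tame.

In type~$H_3$, there are $15$ positive roots, $10$ planes of type~$A_2$ and $6$ planes of type~$I_2(5)$. By transitivity, each root lies in two planes of each of these types. Take~$J$ of type~$I_2(5)$. Since a plane other than~$\Phi_J$ contains at most one of its five positive roots, $\Phi_J$ meets $10$ planes of type~$A_2$ and~$5 + 1$ planes of type~$I_2(5)$. Thus~$J$ is tame.
\end{proof}

\subsection{Projecting and sliding reduced words}

Fix a tame subset~$J$ and an element~$w = uv$ with~$u \in W_J$ and~$v \in \quot{J}$. We first extract a reduced word of~$u$ from any reduced word~$r$ of~$w$.

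Read~$r$ from left to right. Suppose that the prefix read so far factors as~$xy$ with~$x \in W_J$ and~$y \in \quot{J}$, and that the next letter is~$s$. If~$ys \in \quot{J}$, then the root~$xy(\alpha_s)$ is not in~$\Phi_J$, and we record nothing. Otherwise~$ys = ty$ with~$t \in J$, the root is~$xy(\alpha_s) = x(\alpha_t) \in \Phi_J$, and we record~$t$. The recorded letters form a reduced word~$\pi(r)$ of~$u$. Its root order is the restriction to~$\Phi_J$ of that of~$r$.

\begin{lemma}
\label{lem:projection}
A braid move on~$r$ supported by a plane contained in~$\Phi_J$ induces a braid move of the same length on~$\pi(r)$. Any other braid move leaves~$\pi(r)$ unchanged.
\end{lemma}

\begin{proof}
In the first case, all letters of the factor involved are recorded, and~$y$ stays constant while they are read. They are thus recorded through conjugation by the same element~$y$. In the second case, the reversed block contains at most one root of~$\Phi_J$, so the restricted root order does not change.
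\end{proof}

By Lemma~\ref{lem:tame}\,(ii), the root~$\delta_X$ of a transverse plane~$X \in L_2(w)$ comes either first or last among the roots of~$X^+$ in the root order of~$r$. We say accordingly that~$X$ is \emph{early} or \emph{late} in~$r$, and we let~$\early(r)$ and~$\late(r)$ count these planes. Our next statement shows that all late planes can be made early with no wasted long move.

\begin{proposition}
\label{prop:sliding}
For any reduced words~$r$ of~$w$ and~$\bar v$ of~$v$, there is a sequence of braid moves from~$r$ to~$\pi(r)\,\bar v$ containing exactly~$\late(r)$ long moves.
\end{proposition}

\begin{example}
In type~$A_3$, take~$J = \{s_1, s_2\}$ and~$r = s_3s_2s_1s_3s_2s_3$. Then~$v = s_3s_2s_1$ and~$\pi(r) = s_2s_1s_2$, and the three transverse planes are late. Each of the following steps uses one long move, along with commutations:
\[
\bar v \, s_3s_2s_3 \;\longrightarrow\; s_2 \, \bar v \, s_2s_3 \;\longrightarrow\; s_2s_1 \, \bar v \, s_3 \;\longrightarrow\; s_2s_1s_2 \, \bar v.
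\]
\end{example}

The proof rests on the case of a single letter. The rank two decomposition used for it is familiar from the study of normalizers of parabolic subgroups, see~\cite{BH}.

\begin{lemma}
\label{lem:oneLetter}
Let~$y \in \quot{J}$, $s \in S$ and~$t \in J$ satisfy~$ys = ty$, and let~$\bar y$ be a reduced word of~$y$. There is a sequence of braid moves from~$\bar y \, s$ to~$t \, \bar y$ in which each long move turns a late transverse plane into an early one.
\end{lemma}

\begin{proof}
Note that~$\ell(ty) = \ell(y) + 1$ and that~$\alpha_t$ is the only root of~$\Phi_J$ in~$\inv(ty)$. By Lemma~\ref{lem:tame}\,(i), we may freely change the word chosen for~$y$. We use induction on~$\ell(y)$, the case~$y = e$ being trivial.

Let~$p$ be a right descent of~$y$, so that~$p \ne s$. Both~$s$ and~$p$ are right descents of~$ys = ty$. Hence there is a reduced factorization~$ys = z \, \wo{\{s,p\}}$. Set~$a = \wo{\{s,p\}} \, s$ and let~$s' \in \{s,p\}$ be such that~$as = s'a$. Then~$y = za$ is reduced, so that~$z \in \quot{J}$ and~$\ell(z) < \ell(y)$. Moreover, $tza = ys = zs'a$ gives~$zs' = tz$.

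Choose reduced words~$\bar z$ and~$\bar a$. A single braid move transforms~$\bar z \, \bar a \, s$ into~$\bar z \, s' \, \bar a$. It takes the root~$y(\alpha_s) = \alpha_t = z(\alpha_{s'})$ from the last to the first position of the reversed block. If this move is long, it thus turns a late transverse plane into an early one. We conclude by applying the induction hypothesis to the prefix~$\bar z \, s'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sliding}]
We construct, by induction on the length of~$r$, a sequence in which each long move turns a late transverse plane into an early one. This suffices, since no plane is late in~$\pi(r)\,\bar v$ and each move changes the orientation of a single plane.

Write~$r = r_0 \, s$, where~$r_0$ is a word of~$xy$ with~$x \in W_J$ and~$y \in \quot{J}$. By induction, we transform~$r$ into~$\pi(r_0) \, \bar y \, s$. If~$ys \in \quot{J}$, then~$\pi(r) = \pi(r_0)$ and~$v = ys$, and we finish with commutations. Otherwise~$ys = ty$, so that~$\pi(r) = \pi(r_0) \, t$ and~$v = y$. We then apply Lemma~\ref{lem:oneLetter} to the suffix~$\bar y \, s$. The prefix~$\pi(r_0)$ applies~$x$ to all roots of this suffix. As~$x$ stabilizes~$\Phi_J$, the long moves still turn late transverse planes into early ones.
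\end{proof}

\subsection{A recursion for the diameter}

We now consider the coset~$W_J\woo$. Its minimal element is~$\nu = \wo{J}\woo$, with~$\inv(\nu) = \Phi^+ \ssm \Phi_J$. For its elements, the letters of~$\pi(r)$ can be slid to either end of the word. In type~$A$, the next statement can be compared with the recursions of S.~Dahlberg and Y.~Kim~\cite{DK}.

\begin{theorem}
\label{thm:recursion}
Let~$J$ be tame and~$\nu = \wo{J}\woo$. For any~$u \in W_J$, we have
\[
\diam C(u\nu) = \diam C(u) + m(u),
\]
where~$m(u)$ is the number of transverse planes~$X$ such that~$\delta_X \in \inv(u)$.
\end{theorem}

\begin{proof}
Let~$w = u\nu$. Since~$\inv(w) = \inv(u) \sqcup (\Phi^+ \ssm \Phi_J)$, the transverse planes in~$L_2(w)$ are those counted by~$m(u)$. Hence
\begin{equation}
\label{eq:sum}
\early(r) + \late(r) = m(u)
\tag{$\star$}
\end{equation}
for every reduced word~$r$ of~$w$.

Let~$K = \woo J \woo$, which is tame since~$\woo(\Phi_J) = \Phi_K$. The map~$t \mapsto t^* = \nu^{-1} t \nu$ is a bijection from~$J$ to~$K$ with~$\nu(\alpha_{t^*}) = \alpha_t$. It extends to an isomorphism of Coxeter systems from~$W_J$ to~$W_K$. We have~$w = \nu u^*$ and~$\nu^{-1} = \wo{K}\woo \in \quot{K}$.

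\para{Upper bound}
Consider two reduced words~$r$ and~$r'$ of~$w$, and fix a reduced word~$\bar\nu$ of~$\nu$. By Proposition~\ref{prop:sliding}, we can go from~$r$ to~$\pi(r)\,\bar\nu$, then to~$\pi(r')\,\bar\nu$, and then to~$r'$, using at most
\[
\late(r) + \diam C(u) + \late(r')
\]
long moves.

We next apply the same argument to the reversed words, to the factorization~$w^{-1} = (u^*)^{-1} \nu^{-1}$, and to the tame subset~$K$. The linear map~$-w^{-1}$ sends~$\Phi_J$ to~$\Phi_K$ and sends the root order of a word to the opposite of the root order of its reversal. It therefore matches the early planes of~$r$ with the late planes of its reversal. As~$C((u^*)^{-1})$ is isomorphic to~$C(u)$, we obtain a second route from~$r$ to~$r'$ using at most
\[
\early(r) + \diam C(u) + \early(r')
\]
long moves. By~\eqref{eq:sum}, the two bounds add up to~$2 \diam C(u) + 2m(u)$. One of the two routes thus uses at most~$\diam C(u) + m(u)$ long moves.

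\para{Lower bound}
Choose words~$a$ and~$b$ of~$u$ whose classes are at maximal distance in~$C(u)$, and set~$r = a \, \bar\nu$ and~$r' = \bar\nu \, b^*$. Then~$\pi(r) = a$ and~$\pi(r') = b$. All transverse planes of~$L_2(w)$ are early in~$r$ and late in~$r'$. Any sequence of moves from~$r$ to~$r'$ thus contains at least~$m(u)$ long moves supported by transverse planes. By Lemma~\ref{lem:projection}, it also contains at least~$\diam C(u)$ long moves supported by planes contained in~$\Phi_J$.
\end{proof}

\begin{example}
Take~$J$ of type~$A_{n-1}$ in a group of type~$D_n$ or~$B_n$. In type~$D_n$, the root~$e_i - e_j$ lies in~$n-2$ transverse planes, spanned by~$e_i + e_k$ and~$e_j + e_k$ for~$k \ne i,j$. In type~$B_n$, it also lies in the plane spanned by~$e_i$ and~$e_j$. By~\cite{GMS}, the diameter of~$C(u)$ for~$u \in \fS_n$ is the number~$N_{321}(u)$ of occurrences of the pattern~$321$. Therefore,
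\[
\diam C(u\nu) =
\begin{cases}
N_{321}(u) + (n-2)\,\ell(u) & \text{in type } D_n, \\
N_{321}(u) + (n-1)\,\ell(u) & \text{in type } B_n.
\end{cases}
\]
\end{example}

\subsection{The longest element}

We can now answer the question of the introduction outside of three exceptional types.

\begin{theorem}
\label{thm:longest}
Let~$W$ be a finite Coxeter group with no factor of type~$F_4$, $E_8$ or~$H_4$. The diameter of~$C(\woo)$ is the number of irreducible planes of~$\Phi$. For irreducible groups, it takes the following values:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccccc}
W & A_{n-1} & B_n & D_n & E_6 & E_7 & H_3 & I_2(m) \\
\hline
\diam C(\woo) & \binom{n}{3} & 4\binom{n}{3} + \binom{n}{2} & 4\binom{n}{3} & 120 & 336 & 16 & 1
\end{array}
\]
Moreover, every vertex of~$C(\woo)$ is at this distance from some other vertex when~$\Phi$ has an irreducible plane.
\end{theorem}

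\begin{proof}
We use induction on~$|S|$, the trivial group being clear. Proposition~\ref{prop:existence} provides a tame subset~$J$, and~$W_J$ again has no factor of type~$F_4$, $E_8$ or~$H_4$. Apply Theorem~\ref{thm:recursion} to~$u = \wo{J}$. By induction, $\diam C(\wo{J})$ counts the irreducible planes contained in~$\Phi_J$, while~$m(\wo{J})$ counts all the others. This proves the first assertion. The last one holds since~$r$ and~$-r$ orient all planes differently.

In the simply laced types, each root lies in~$h-2$ irreducible planes, where~$h$ is the Coxeter number. There are thus~$|\Phi^+|(h-2)/3$ of them. The other entries follow from the descriptions given in the proof of Proposition~\ref{prop:existence}.
\end{proof}

\begin{remark}
In type~$D_n$, C.~Gaetz and Y.~Gao~\cite[Section~5]{GG} also move the roots outside a parabolic subsystem~$D_{n-1}$ to one end of the word, in order to estimate the diameter of~$G(\woo)$ up to an error of order~$n^3$. The tame condition isolates what makes the count of long moves exact. It says nothing about commutations, so Theorem~\ref{thm:longest} does not determine the diameter of~$G(\woo)$.
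\end{remark}

\section{Straight reduced words}
\label{sec:straight}

We now let~$W$ be any finite Coxeter group and~$w$ be any of its elements, and we count commutations as well. In exchange, we restrict our attention to the words that come from line segments.

\subsection{Words realized by segments}

Let~$\mathcal{C}$ be the open fundamental chamber, and consider points~$p \in \mathcal{C}$ and~$q \in w(\mathcal{C})$. The segment from~$p$ to~$q$ crosses the hyperplanes~$\alpha^\perp$ for~$\alpha \in \inv(w)$, by increasing values of~$\dotprod{\alpha}{p} / |\dotprod{\alpha}{q}|$. If these values are distinct, the chambers that it visits define a reduced word~$r(p,q)$ of~$w$.

\begin{definition}
A reduced word is \emph{straight} if it is of the form~$r(p,q)$.
\end{definition}

\begin{example}
In type~$A$, the straight words are those whose wiring diagram can be drawn with line segments. For~$w = \woo$, they are the geometrically realizable sorting networks. They form a vanishing proportion of all sorting networks as~$n$ grows~\cite{AGH}.
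\end{example}

For a plane~$X \in L_2(w)$ with simple roots~$\alpha$ and~$\beta$, define
\[
\varphi_X(x) = \frac{\dotprod{\alpha}{x}}{\dotprod{\beta}{x}}
\qquad\text{and}\qquad
D_X(p,q) = \dotprod{\alpha}{p}\dotprod{\beta}{q} - \dotprod{\beta}{p}\dotprod{\alpha}{q}.
\]
The root~$\alpha$ precedes~$\beta$ in~$r(p,q)$ if and only if~$\varphi_X(p) < \varphi_X(q)$, that is, if and only if~$D_X(p,q) > 0$. The segment meets~$X^\perp$ if and only if~$D_X(p,q) = 0$.

\begin{lemma}
\label{lem:wallCrossing}
The word~$r(p,q)$ is defined, and is locally constant, when no~$D_X$ vanishes at~$(p,q)$. When~$(p,q)$ crosses the zero set of a single~$D_X$, the word changes by one braid move supported by~$X$.
\end{lemma}

\begin{proof}
Suppose that the segment crosses two hyperplanes at the same point, and let~$Y$ be the plane spanned by their roots. All roots of~$Y$ vanish at this point but not at the endpoints, so they all change sign. Hence~$Y \in L_2(w)$ and~$D_Y(p,q) = 0$. This proves the first assertion.

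It also shows that, if only~$D_X$ vanishes, the segment meets~$X^\perp$ at a point lying on no other hyperplane, and crosses all other hyperplanes one at a time. This point is in the relative interior of a face of codimension two. Nearby segments go around this face on one side or the other according to the sign of~$D_X$, and read the two alternating words of the corresponding braid relation.
\end{proof}

\subsection{Two paths between straight words}

Call a plane~$X \in L_2(w)$ \emph{flexible} if both of its orientations occur among the reduced words of~$w$. Only flexible planes can support a move.

When the two segments share an endpoint, moving the other endpoint along a line reverses each plane at most once. This is the geometry of monotone path zonotopes discussed in~\cite[Section~2]{RR}. In general both endpoints have to move, and a plane may be reversed twice. The next statement shows that the two possible orders compensate each other.

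\begin{theorem}
\label{thm:straight}
Any two straight words of~$w$ are joined by two paths in~$G(w)$, passing only through straight words, such that each flexible plane supports at most two moves of the two paths together.
\end{theorem}

\begin{proof}
Let the words be~$r(p,q)$ and~$r(p',q')$. We move the pair of endpoints linearly along the two routes
\[
(p,q) \to (p',q) \to (p',q')
\qquad\text{and}\qquad
(p,q) \to (p,q') \to (p',q').
\]
The endpoints stay in their chambers by convexity. Each~$D_X$ is affine along each of the four legs.

\para{General position}
Small perturbations of~$p, p', q, q'$ do not change the two words. We can thus assume that no~$D_X$ vanishes at any of the four corners. We claim that we can also assume that no two of them vanish simultaneously along a leg.

Indeed, if~$D_X$ and~$D_Y$ have a common zero on the leg from~$(p,q)$ to~$(p',q)$, then
\[
D_X(p,q) \, D_Y(p',q) - D_X(p',q) \, D_Y(p,q) = 0.
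\]
It suffices to check that this polynomial is not identically zero when~$X \ne Y$. The linear form~$D_X(\cdot,q)$ is the scalar product with a nonzero vector of the span of~$X$ orthogonal to~$q$. The spans of~$X$ and~$Y$ share at most a line, and a generic~$q$ is not orthogonal to this line. The forms~$D_X(\cdot,q)$ and~$D_Y(\cdot,q)$ are then linearly independent, as required. The other legs are similar.

By Lemma~\ref{lem:wallCrossing}, the two routes now define paths of straight words in~$G(w)$. A leg contains one move supported by~$X$ if~$D_X$ has opposite signs at its two ends, and none otherwise.

\para{Counting the moves}
The number of sign changes of~$D_X$ around the four corners is even, so we only have to exclude four changes. In that case, up to exchanging the simple roots of~$X$, the function~$D_X$ would be positive at~$(p,q)$ and~$(p',q')$, and negative at~$(p',q)$ and~$(p,q')$. This would give
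\[
\varphi_X(p) < \varphi_X(q) < \varphi_X(p') < \varphi_X(q') < \varphi_X(p),
\]
a contradiction.
\end{proof}

\subsection{Consequences for the diameter}

V.~Reiner and Y.~Roichman conjectured that~$\diam G(w) \le |L_2(w)|$ in types~$A$ and~$B$~\cite[Conjecture~5.9]{RR}. For permutations, C.~Gaetz and Y.~Gao conjectured the stronger bound~$|L_2(w)| - N_{3412}(w)$, where~$N_{3412}(w)$ counts the occurrences of the pattern~$3412$~\cite[Section~3.3]{GG}.

\begin{corollary}
\label{coro:conjectures}
The distance in~$G(w)$ between two straight words is at most the number of flexible planes. In particular, it is at most~$|L_2(w)|$ in every finite type, and at most~$|L_2(w)| - N_{3412}(w)$ in type~$A$.
\end{corollary}

\begin{proof}
For the first assertion, take the shorter path of Theorem~\ref{thm:straight}.

For the last one, we recall from~\cite{GG} that each occurrence of~$3412$ gives a plane which is not flexible. Such an occurrence consists of four wires~$a < b < c < d$, where~$a$ and~$b$ both cross~$c$ and~$d$, and the other two pairs do not cross. Once~$a$ has passed above~$d$, the wire~$b$ is already above~$c$. The crossing of~$b$ and~$c$ thus precedes that of~$a$ and~$d$ in every reduced word. Distinct occurrences give distinct planes.
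\end{proof}

For the longest element, both bounds considered in this paper are attained among straight words.

\begin{corollary}
\label{coro:straightLongest}
In every finite Coxeter group, the subgraph of~$G(\woo)$ induced by the straight words has diameter~$|L_2(\woo)|$. The largest distance in~$C(\woo)$ between two classes containing straight words is the number of irreducible planes.
\end{corollary}

\begin{proof}
For the upper bounds, choose the path of Theorem~\ref{thm:straight} with fewer moves, or with fewer long moves. For the lower bounds, observe that if~$r = r(p,q)$, then~$-r = r(-q,-p)$ is also straight, and orients every plane differently from~$r$.
\end{proof}

\begin{remark}
In types~$F_4$, $E_8$ and~$H_4$, the numbers of irreducible planes are~$50$, $1120$ and~$272$. These are lower bounds for the diameter of~$C(\woo)$, and we do not know whether they are sharp. By Corollary~\ref{coro:straightLongest}, a pair of classes at a larger distance would include a class containing no straight word. Likewise, any counterexample to the conjectures above must involve a word that is not straight.
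\end{remark}

\end{document}
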